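\documentclass[11pt]{article}
\usepackage[paperwidth=8.5in,paperheight=11in,top=1in,bottom=1in,left=1.15in,right=1.15in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\qhyp}[5]{{}_{#1}\phi_{#2}\biggl(\genfrac..{0pt}{}{#3}{#4};q,{#5}\biggr)}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\wh}{\widehat}

\title{\bf The rational functions of $q$-Hahn type\\ from the $q$-binomial series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\begin{abstract}
We give a short proof of the bispectrality and biorthogonality of the rational functions of
$q$-Hahn type, a result of Bussi\`ere, Gaboriaud, Vinet and Zhedanov. These functions and
their partners are generated by the same polynomials, multiplied by two $q$-binomial series
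whose product is a third one. A single $q$-difference equation yields the generalized
eigenvalue problem and shows that the polynomials are Pad\'e denominators of the third
series. The biorthogonality and the recurrence relation then follow by counting degrees. The
norms and the recurrence coefficients are read off from leading terms.
\\[.5em]
\end{abstract}
\hrule

\section{Introduction}\label{sec:intro}

Each family of orthogonal polynomials in the Askey scheme \cite{KLS} solves two eigenvalue
problems, one in the variable and one in the degree. For biorthogonal rational functions
(BRF), the natural substitutes are generalized eigenvalue problems (GEVP) \cite{Zhedanov}.
The BRF of Hahn type were described in these terms in \cite{TVZ}, and those of $q$-Hahn type
by Bussi\`ere, Gaboriaud, Vinet and Zhedanov in \cite{BGVZ}.

The main result of \cite{BGVZ} concerns three $q$-difference operators $X$, $Y$, $Z$ and a
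family $U_0,\dots,U_N$ of ${}_3\phi_2$ series. It says that (i) the $U_n$ are the solutions
of the GEVP $YU=\lambda XU$, (ii) they are biorthogonal to a reflected copy of themselves
for the $q$-hypergeometric distribution, with explicit norms, and (iii) $X$, $Y$, $Z$ act on
them by explicit tridiagonal matrices, which gives a second GEVP in the degree. In that
paper, (i) is derived from a factorization of $Y$ in an auxiliary basis. Part (ii) is
obtained by computing adjoint operators and relating the adjoint GEVP to the original one,
and the norms are taken from Wilson's ${}_{10}\phi_9$ biorthogonality relation \cite{Wilson}
by a limit. The matrices in (iii) are listed without derivation.

Other routes are available. Bernard et al.\ \cite{meta} construct representations of the
meta $q$-Hahn algebra, solve several eigenvalue problems and their transposes, and identify
the BRF among the overlaps. One can also descend from Wilson's functions, which have been
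treated through connection coefficients \cite{Rosengren} and through Leonard trios and
$q$-Racah polynomials \cite{trios}; see \cite{trioHahn} for trios in the Hahn case.

Our purpose is to prove (i)--(iii), with all constants, by multiplying power series. We write
$U_n(x)$ as a normalized coefficient of $P_nF$, where $P_n$ is a polynomial and $F$ is a
$q$-binomial series. The partners come in the same way from $P_nG$, where $G$ is another such
series. Parts (ii) and (iii) then rest on one fact:
\begin{center}
\emph{$P_n$ has degree $n$, and $P_nFG$ has degree $N-n$ modulo $t^{N+1}$.}
\end{center}
No adjoint operator, representation theory, ${}_3\phi_2$ transformation or limit from a
larger family is needed. The only result that we quote is the $q$-Chu--Vandermonde sum, which
is used once, to check a normalization.

The closest earlier work is that of Vinet and Zhedanov \cite{VZ} on the case $q=1$. Their
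differential model of the meta-Hahn algebra involves Jacobi polynomials with a negative
integer parameter. It gives contour integrals for the BRF of Hahn type and, as a by-product,
a Pad\'e table for the binomial function. Our generating function is a $q$-analogue of that
picture, and what we add is the direct deduction of (ii) and (iii) from the Pad\'e property.
The ingredients themselves are classical. The $P_n$ are little $q$-Jacobi polynomials
\cite{KLS}, whose link with Pad\'e approximation appears in \cite{AGJ}. The Pad\'e property
is a truncated form of Heine's $q$-Euler transformation \cite{GR}, and counting degrees is
the usual way to find three-term relations in a Pad\'e table \cite{BGM}.

The paper is organized as follows. Section \ref{sec:operators} recalls $X$, $Y$, $Z$ and
transfers them to polynomials. Statements (i), (ii) and (iii) are proved in Sections
\ref{sec:gevp}, \ref{sec:bio} and \ref{sec:tri}, as Propositions \ref{prop:gevp},
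\ref{prop:bio} and \ref{prop:tri}. The two bispectral equations are written out in Section
\ref{sec:bisp}, and a short conclusion follows.

\section{The operators $X$, $Y$, $Z$ and a generating function}\label{sec:operators}

Fix a positive integer $N$ and write
\begin{align}
 [x]_q=\frac{1-q^x}{1-q},\qquad (u;q)_k=\prod_{i=0}^{k-1}(1-uq^i),\qquad
 b=q^{\beta},\qquad c=q^{\beta-\alpha+1},
\end{align}
with $(u,v,\dots;q)_k=(u;q)_k(v;q)_k\cdots$. The parameters are generic: $q$ is not a root of
unity, and none of $q^\alpha$, $q^\beta$, $q^{\alpha-\beta}$ is an integer power of $q$. The
identities below are rational in $q$, $q^\alpha$, $q^\beta$, so they extend to all other
values at which they are regular.

The operators of \cite{BGVZ} are
\begin{align}
 Xf(x)&=[x-\alpha]_qf(x)-q^{-\alpha}[x]_qf(x-1),\\
 Yf(x)&=A_1(x)\bigl(f(x+1)-f(x)\bigr)-A_2(x)\bigl(f(x)-f(x-1)\bigr),\label{eq:Y}\\
 Zf(x)&=-Xf(x)/[x-\alpha]_q,\label{eq:Z}
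\end{align}
where
\begin{align}
\begin{aligned}
 A_1(x)&=q^{\beta-x}[x-N]_q[x+1-\alpha]_q[x-\alpha]_q,\\
 A_2(x)&=q^{-x}[x]_q[x-N-\alpha+\beta]_q[x-\alpha]_q.
\end{aligned}
\end{align}
Since $[0]_q=0$, they act on functions of $x=0,1,2,\dots$, and also on functions on the
finite grid $x=0,1,\dots,N$.

All series in $t$ are formal. The coefficient of $t^j$ in a series $S$ is written $[t^j]S$ or
$S_j$, and is zero for $j<0$. The $q$-binomial series
\begin{align}\label{eq:E}
 E_{u,v}(t)=\sum_{j\ge0}e_jt^j,\qquad e_j=v^j\frac{(u/v;q)_j}{(q;q)_j},
\end{align}
has $(1-q^j)e_j=(v-uq^{j-1})e_{j-1}$. Equivalently, it is the unique series with constant
term $1$ such that
\begin{align}\label{eq:Eshift}
 (1-ut)E_{u,v}(qt)=(1-vt)E_{u,v}(t).
\end{align}
Uniqueness gives $E_{u,v}E_{v,w}=E_{u,w}$. If $u/v$ is not an integer power of $q$, iterating
the recursion for $e_j$ gives
\begin{align}\label{eq:ratio}
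 \frac{e_{j-k}}{e_j}=\Bigl(\frac qu\Bigr)^{k}\frac{(q^{-j};q)_k}{(q^{1-j}v/u;q)_k},
 \qquad j,k\ge0.
\end{align}
We shall use the three series
\begin{align}
 F=E_{c,b},\qquad G=E_{1,c},\qquad M=E_{1,b}=FG.
\end{align}
To a polynomial $p(t)=\sum_kp_kt^k$ we attach the function
\begin{align}\label{eq:hat}
 \wh p(x)=\frac{[t^x](pF)}{F_x}
 =\sum_kp_k\,q^{k(\alpha-\beta)}\frac{(q^{-x};q)_k}{(q^{\alpha-x};q)_k},
\end{align}
the second form being \eqref{eq:ratio}. Finally, put
\begin{align}
 Jp(t)=(1-bt)\,p(t),\qquad Kp(t)=(1-bt)\,p(qt).
\end{align}

\begin{prop}\label{prop:dict}
For every polynomial $p$,
\begin{align}\label{eq:XZ}
 q^{\alpha}Z\wh p=(1-q^{\alpha})\,\wh p-\wh{Jp},\qquad
 q^{\alpha}X\wh p=-[\alpha]_q\,\wh p+\frac{\wh{Jp}-\wh{Kp}}{1-q}.
\end{align}
Moreover, $Y\wh p=\lambda X\wh p$ whenever
\begin{align}\label{eq:qde}
 (1-t)\bigl(p(t)-p(qt)\bigr)-q^{-N-1}(1-bqt)\bigl(p(qt)-p(q^2t)\bigr)
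 =(1-q)^2\lambda\,t\,p(qt).
\end{align}
\end{prop}

\begin{proof}
Let $f=\wh p$ and $g_x=F_xf(x)=[t^x](pF)$. By \eqref{eq:Eshift}, we have
$(1-ct)\,p(qt)F(qt)=F(t)\,Kp(t)$. Hence
\begin{align}\label{eq:rules}
 [t^x](F\,Jp)=g_x-bg_{x-1},\qquad [t^x](F\,Kp)=q^xg_x-cq^{x-1}g_{x-1}.
\end{align}
The recursion for the coefficients of $F$ reads
\begin{align}\label{eq:Frec}
 (1-q^x)F_x=b(1-q^{x-\alpha})F_{x-1},
\end{align}
and gives $-F_x\,Zf(x)=g_x-q^{\beta-\alpha}g_{x-1}$. By \eqref{eq:rules}, this can be written
in two ways:
\begin{align}\label{eq:twoways}
 -Zf=(1-q^{-\alpha})f+q^{-\alpha}\wh{Jp}=q^{-x}\wh{Kp}.
\end{align}
Since $(1-q)Xf=-Zf+q^{x-\alpha}Zf$, both formulas in \eqref{eq:XZ} follow.

Next, let $d=Jp-Kp$ and $h_x=[t^x](dF)$. By \eqref{eq:rules} and \eqref{eq:Frec},
\[
 h_x=(1-q^x)F_x\bigl(f(x)-f(x-1)\bigr),\qquad
 h_{x+1}=b(1-q^{x+1-\alpha})F_x\bigl(f(x+1)-f(x)\bigr).
\]
Substitute these in \eqref{eq:Y}, and then apply \eqref{eq:rules} to $d$:
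\begin{align*}
 \frac{(1-q)^2q^xF_x}{[x-\alpha]_q}\,Yf(x)
 &=(1-q^{x-N})h_{x+1}-(1-cq^{x-N-1})h_x\\
 &=[t^{x+1}]\Bigl(F\cdot\bigl((1-t)d-q^{-N-1}Kd\bigr)\Bigr).
\end{align*}
Equation \eqref{eq:qde}, multiplied by $1-bt$, says that
$(1-t)d-q^{-N-1}Kd=(1-q)^2\lambda\,t\,Kp$. It therefore implies
$Yf=\lambda[x-\alpha]_q\,q^{-x}\wh{Kp}$, which equals $\lambda Xf$ by \eqref{eq:twoways}.
\end{proof}

\section{The solutions of the generalized eigenvalue problem}\label{sec:gevp}

For terminating basic hypergeometric series, we write
\[
 \qhyp{r+1}{r}{q^{-n},\,u_1,\dots,u_r}{v_1,\dots,v_r}{z}
 =\sum_{k=0}^{n}\frac{(q^{-n},u_1,\dots,u_r;q)_k}{(q,v_1,\dots,v_r;q)_k}\,z^k.
\]

\begin{prop}\label{prop:gevp}
On the grid $x=0,\dots,N$, the eigenvalues of the GEVP $YU=\lambda XU$ are
\begin{align}
 \lambda_n=[-n]_q[n+\beta-N]_q,\qquad n=0,\dots,N.
\end{align}
The solutions for $\lambda=\lambda_n$ are the multiples of
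\begin{align}\label{eq:U}
 U_n(x)=U_n(x;\alpha,\beta,N;q)=\frac{(q^{-N};q)_n}{(q^{-n-\beta};q)_n}\,
 \qhyp32{q^{-n},\,q^{n+\beta-N},\,q^{-x}}{q^{-N},\,q^{\alpha-x}}{q^{\alpha-\beta}},
\end{align}
and $U_n(x)\to1$ as $q^{-x}\to\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:hat}, we have $U_n=\wh{P}_n$ with
\begin{align}\label{eq:P}
 P_n(t)=\frac{(q^{-N};q)_n}{(q^{-n-\beta};q)_n}\,\qhyp21{q^{-n},\,bq^{n-N}}{q^{-N}}{t}.
\end{align}
Put $\theta_n=q^{-n}+bq^{n-N}$, so that $(1-q)^2\lambda_n=1+bq^{-N}-\theta_n$. For
$\lambda=\lambda_n$, equation \eqref{eq:qde} becomes
\begin{align}\label{eq:heine}
 (1-t)\,p(t)-(1+q^{-N-1}-\theta_nt)\,p(qt)+q^{-N-1}(1-bqt)\,p(q^2t)=0.
\end{align}
In terms of coefficients, this is
\[
 (1-q^{k+1})(1-q^{k-N})\,p_{k+1}=(1-q^{k-n})(1-bq^{k+n-N})\,p_k,\qquad k\ge0,
\]
which $P_n$ satisfies by its definition. Proposition \ref{prop:dict} gives
$YU_n=\lambda_nXU_n$.

On the grid, $X$ is triangular with nonzero diagonal, and $U_n(0)\ne0$. The $\lambda_n$ are
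distinct, because $\theta_n-\theta_m=(q^{-n}-q^{-m})(1-bq^{n+m-N})$. We have thus found all
the eigenvalues and eigenvectors of the matrix $X^{-1}Y$, which has size $N+1$.

By \eqref{eq:hat}, the limit of $U_n$ is $P_n(1/b)$. The $q$-Chu--Vandermonde sum \cite{GR}
\[
 \qhyp21{q^{-n},\,u}{v}{\frac{vq^n}{u}}=\frac{(v/u;q)_n}{(v;q)_n},
\]
with $u=bq^{n-N}$ and $v=q^{-N}$, gives $P_n(1/b)=1$.
\end{proof}

We record the two properties of $P_n$ that are needed later, the second being read off from
\eqref{eq:P}:
\begin{align}\label{eq:kappa}
 P_n(1/b)=1,\qquad \kappa_n:=[t^n]P_n=b^n\frac{(bq^{n-N};q)_n}{(bq;q)_n}\ne0.
\end{align}

\begin{rmk}
The polynomial $P_n$ does not depend on $\alpha$. Replacing $\alpha$ by $\alpha+1$ multiplies
$F$ by $E_{c/q,c}=1-q^{\beta-\alpha}t$, and multiplies $F_x$ by $[-\alpha]_q/[x-\alpha]_q$.
The formula for $Zf$ that follows \eqref{eq:Frec} therefore contains the contiguity relation
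of \cite{BGVZ},
\[
 XU_n(x;\alpha,\beta,N;q)=[-\alpha]_q\,U_n(x;\alpha+1,\beta,N;q).
\]
\end{rmk}

\section{Biorthogonality}\label{sec:bio}

Multiplication by $M$ turns \eqref{eq:heine} into another equation of the same shape. This
gives the Pad\'e property announced in the introduction.

\begin{prop}\label{prop:pade}
For $0\le n\le N$, we have $MP_n\equiv Q_n\pmod{t^{N+1}}$, where $Q_n$ is a polynomial of
degree $N-n$ with leading coefficient
\begin{align}\label{eq:ell}
 \ell_n=M_N\,b^{-n}\frac{(q^{-n},q^{N-n+1};q)_n}{(q^{N-\beta-2n};q)_{2n}}\ne0.
\end{align}
\end{prop}

\begin{proof}
By \eqref{eq:Eshift}, $(1-t)M(qt)=(1-bt)M(t)$ and $(1-bqt)M(qt)=(1-qt)M(q^2t)$. Multiplying
\eqref{eq:heine} by $M(qt)$, we find that $R=MP_n$ satisfies
\[
 (1-bt)R(t)-(1+q^{-N-1}-\theta_nt)R(qt)+q^{-N-1}(1-qt)R(q^2t)=0,
\]
that is,
\[
 (1-q^{k+1})(1-q^{k-N})R_{k+1}=(1-q^{k+n-N})(b-q^{k-n})R_k.
\]
This determines $R_1,\dots,R_N$ from $R_0=P_n(0)$. Since
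$(1-q^{k+1})M_{k+1}=(b-q^k)M_k$, the solution is
\[
 R_k=M_k\,\frac{(q^{k-N};q)_n}{(q^{k-n-\beta};q)_n},\qquad 0\le k\le N.
\]
It vanishes for $N-n<k\le N$. For $k=N-n$ it equals \eqref{eq:ell}, by \eqref{eq:E}.
\end{proof}

The $q$-hypergeometric distribution and the partner functions of \cite{BGVZ} are
\begin{align}
 w_x&=q^{(1-\alpha)N}\frac{(q^{\alpha-\beta-1};q)_N}{(q^{-\beta};q)_N}\,
 q^{(\beta+1)x}\frac{(q^{-N},q^{1-\alpha};q)_x}{(q,q^{\beta-\alpha-N+2};q)_x},\\
 \mU_m(x)&=U_m(N-x;\beta-\alpha+2,\beta,N;q^{-1}).
\end{align}
We have dropped the constant factor $-q^{-1}[\alpha-\beta-1]_q$ that $\mU_m$ carries there.

\begin{prop}\label{prop:bio}
For $0\le n,m\le N$,
\begin{align}\label{eq:bio}
 \sum_{x=0}^Nw_x\,U_n(x)\,\mU_m(x)=\delta_{n,m}H_n,\qquad
 H_n=q^{n(N-\beta-n)}
 \frac{(q^{-n},q^{N-n+1},q^{n+\beta-N};q)_n}{(q^{\beta+1};q)_n\,(q^{N-\beta-2n};q)_{2n}}.
\end{align}
In particular, $\sum_xw_x=1$.
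\end{prop}

\begin{proof}
By \eqref{eq:E} and \eqref{eq:ratio},
\[
 w_x=\frac{G_N}{M_N}\cdot F_x\cdot\frac{G_{N-x}}{G_N}=\frac{F_x\,G_{N-x}}{M_N}.
\]
Put $\varepsilon_m=q^{m(N-\beta-m)}$. Applying
$(u^{-1};q^{-1})_k=(-u)^{-k}q^{-k(k-1)/2}(u;q)_k$ to each factor in $\mU_m$, and then
\eqref{eq:ratio} to $G$, we get
\begin{align*}
 \mU_m(x)&=\varepsilon_m\frac{(q^{-N};q)_m}{(q^{-m-\beta};q)_m}\,
 \qhyp32{q^{-m},\,bq^{m-N},\,q^{x-N}}{q^{-N},\,cq^{1+x-N}}{q}
 =\varepsilon_m\frac{[t^{N-x}](P_mG)}{G_{N-x}}.
\end{align*}
The weight cancels the denominators $F_x$ and $G_{N-x}$, and the sum is a Cauchy product:
\[
 \sum_{x=0}^Nw_x\,U_n(x)\,\mU_m(x)
 =\frac{\varepsilon_m}{M_N}\sum_{x=0}^N[t^x](P_nF)\cdot[t^{N-x}](P_mG)
 =\frac{\varepsilon_m}{M_N}\,[t^N](MP_nP_m).
\]
The last coefficient is symmetric in $n$ and $m$, so suppose that $m\le n$. By Proposition
\ref{prop:pade}, it is the coefficient of $t^N$ in $Q_nP_m$, a polynomial of degree $N-n+m$.
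It is therefore $0$ if $m<n$ and $\kappa_n\ell_n$ if $m=n$. By \eqref{eq:kappa} and
\eqref{eq:ell}, $\varepsilon_n\kappa_n\ell_n/M_N=H_n$.
\end{proof}

\begin{rmk}
If the prefactors of the two ${}_3\phi_2$ series are removed, the norm becomes
\[
 \frac{H_n}{\varepsilon_nP_n(0)^2}
 =q^{-nN}\frac{(q,q^{\beta+1},q^{n+\beta-N};q)_n}{(q^{-N};q)_n\,(q^{1+\beta-N};q)_{2n}}.
\]
After division by $w_0$, this is the constant $\bar h_n$ obtained in \cite{BGVZ} as a limit
of Wilson's formula.
\end{rmk}

\section{Tridiagonal actions on the rational functions}\label{sec:tri}

The operators $J$ and $K$ raise the degrees of both $P_n$ and $Q_n$ by one. As we now show,
this determines how $X$, $Y$, $Z$ act on the $U_n$. Put
\begin{align}
 r_n=\frac{[n+\beta+1]_q[n+\beta-N]_q}{[2n+\beta-N]_q[2n+1+\beta-N]_q},\qquad
 s_n=\frac{[-n]_q[N-n+1]_q}{[N-\beta-2n]_q[N-\beta-2n+1]_q}.
\end{align}

\begin{prop}\label{prop:tri}
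Let $0\le n\le N$ and set $U_{-1}=U_{N+1}=0$. On the grid $x=0,\dots,N$,
\begin{align}
 q^{\alpha}ZU_n&=(1-q^{\alpha})U_n+r_n(U_{n+1}-U_n)+s_n(U_{n-1}-U_n),\label{eq:ZU}\\
 q^{\alpha}XU_n&=-[\alpha]_qU_n-[n]_q\,r_n(U_{n+1}-U_n)
 -[N-\beta-n]_q\,s_n(U_{n-1}-U_n),\label{eq:XU}
\end{align}
and $q^\alpha YU_n$ is $\lambda_n$ times the right-hand side of \eqref{eq:XU}.
\end{prop}

\begin{proof}
Set $P_{N+1}=(bt)^{N+1}$ and $Q_{N+1}=0$. Then \eqref{eq:kappa} and the congruence
$MP_n\equiv Q_n$ hold for $n=N+1$ as well, and $\wh{P}_{N+1}$ vanishes on the grid. From
\eqref{eq:kappa} and \eqref{eq:ell},
\[
 r_n=b\,\kappa_n/\kappa_{n+1},\qquad s_n=b\,\ell_n/\ell_{n-1}\quad(n\ge1),\qquad s_0=0.
\]
Let $W$ be $J$ or $K$, and expand $WP_n=\sum_{j=0}^{n+1}\gamma_jP_j$. The leading
coefficients give $\gamma_{n+1}=-r_n$ for $J$ and $\gamma_{n+1}=-q^nr_n$ for $K$.

If $n\ge1$, multiply the expansion by $M$ and reduce it modulo $t^{N+1}$. Using
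$(1-bt)M(t)=(1-t)M(qt)$ in the case of $K$, we obtain
\[
 \sum_{j=0}^{n+1}\gamma_jQ_j(t)=
 \begin{cases}(1-bt)\,Q_n(t),&W=J,\\ (1-t)\,Q_n(qt),&W=K.\end{cases}
\]
This is an equality of polynomials, since both sides have degree at most $N$. The right-hand
side has degree $N-n+1$ and $Q_j$ has degree $N-j$, so $\gamma_j=0$ for $j<n-1$. The leading
coefficients give $\gamma_{n-1}=-s_n$ for $J$ and $\gamma_{n-1}=-q^{N-\beta-n}s_n$ for $K$.

Finally, setting $t=1/b$ in the expansion gives $\sum_j\gamma_j=0$. Thus, with $P_{-1}=0$,
\begin{align*}
 -JP_n&=r_n(P_{n+1}-P_n)+s_n(P_{n-1}-P_n),\\
 -KP_n&=q^nr_n(P_{n+1}-P_n)+q^{N-\beta-n}s_n(P_{n-1}-P_n).
\end{align*}
Substitution in \eqref{eq:XZ} gives \eqref{eq:ZU} and \eqref{eq:XU}. The statement about $Y$
follows from Proposition \ref{prop:gevp}.
\end{proof}

\begin{rmk}
In the notation of \cite{BGVZ}, the off-diagonal entries are $\mu^{(7)}_n=q^{-\alpha}r_n$ and
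$\mu^{(1)}_n=-[n]_q\mu^{(7)}_n$ for $n<N$, together with $\mu^{(9)}_n=q^{-\alpha}s_n$ and
$\mu^{(3)}_n=-[N-\beta-n]_q\mu^{(9)}_n$. The diagonal entries $\mu^{(2)}_n$ and $\mu^{(8)}_n$
are given there in partial fractions. To pass to that form, put
\[
 \tau_n=\frac{[n]_q[1-n]_q[\beta+n]_q}{[2n-1+\beta-N]_q},\qquad
 \sigma_n=\frac{[-n]_q[N-n+1]_q}{[2n-1+\beta-N]_q}.
\]
Then
\begin{align*}
 [n]_q\,r_n+[N-\beta-n]_q\,s_n&=[-n]_q+\tau_n-\tau_{n+1},\\
 1-r_n-s_n&=q(\sigma_{n+1}-\sigma_n)+q^{-n}\bigl((1+q^{N+1})-q^{N-n}(1+q)\bigr).
\end{align*}
Indeed, as rational functions of $b$, the two sides of each identity have the same value at
infinity and the same residues at $b=q^{N-2n\pm1}$, and the poles at $b=q^{N-2n}$ cancel. The
arXiv version of \cite{BGVZ} has $1-q^{N+1}$ and $1-q$ in $\mu^{(8)}_n$ where we have
$1+q^{N+1}$ and $1+q$. These are misprints: for $N=1$ they would make the trace of $Z$ equal
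to $-2+2q^{-\alpha}(1-q)$, whereas $Z$ is triangular with diagonal entries $-1$.
\end{rmk}

\section{Bispectrality}\label{sec:bisp}

It remains to write out the two GEVP satisfied by $U_n(x)$.

\subsection{The difference equation}

The pair $X$, $Y$ gives the equation in the variable. By Proposition \ref{prop:gevp},
\begin{multline}
 A_1(x)\bigl(U_n(x+1)-U_n(x)\bigr)+A_2(x)\bigl(U_n(x-1)-U_n(x)\bigr)\\
 =\lambda_n\bigl([x-\alpha]_qU_n(x)-q^{-\alpha}[x]_qU_n(x-1)\bigr).
\end{multline}
The proof applies to every integer $x\ge0$, so this is an identity of rational functions of
$q^x$.

\subsection{The recurrence relation}

The pair $X$, $Z$ gives the equation in the degree. By \eqref{eq:Z}, we have
$-XU_n=[x-\alpha]_qZU_n$, and Proposition \ref{prop:tri} turns this into
\begin{multline}
 [\alpha]_qU_n+[n]_q\,r_n(U_{n+1}-U_n)+[N-\beta-n]_q\,s_n(U_{n-1}-U_n)\\
 =[x-\alpha]_q\bigl((1-q^{\alpha})U_n+r_n(U_{n+1}-U_n)+s_n(U_{n-1}-U_n)\bigr).
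\end{multline}
For $n<N$ this is again an identity of rational functions. For $n=N$ it holds on the grid,
with $U_{N+1}=0$.

\section{Conclusion}

The properties of the BRF of $q$-Hahn type have been traced to equation \eqref{eq:heine} and
to the factorization $M=FG$. Multiplication by $F$ turns \eqref{eq:heine} into the difference
equation. Multiplication by $M$ gives the Pad\'e property, from which the biorthogonality and
the tridiagonal actions follow. The norms come from the products $\kappa_n\ell_n$ of leading
coefficients, and the recurrence coefficients from the ratios $\kappa_n/\kappa_{n+1}$ and
$\ell_n/\ell_{n-1}$. The parameter $\alpha$ only selects the factorization of $M$, which
explains why $\lambda_n$, $H_n$, $r_n$ and $s_n$ do not depend on it. The commutation
relations of $X$, $Y$, $Z$, which are also given in \cite{BGVZ}, play no part in the argument
and have not been discussed here.

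\end{document}
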